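\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry, lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Weil}[1]{\mathrm{W}_{#1}}
\newcommand{\Lgrp}[1]{{}^{\mathrm{L}}#1}
\newcommand{\Gder}{\hat{G}^{\mathrm{der}}}
\newcommand{\rG}{\mathring{G}}
\newcommand{\rpi}{\mathring{\pi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
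\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Contragredient representations and large monodromy\\ over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
W.-W.~Li proved that, for a connected reductive group over a local field of positive characteristic, passing to the contragredient composes the Genestier--Lafforgue parameter with the Chevalley involution. We give a short proof of this theorem, for all groups and all primes $p$, which uses only formal properties of the parameterization and nothing from its construction. We globalize a supercuspidal representation so that the monodromy group contains the derived group of the dual group. The theorem then follows from the case of unramified principal series by Chebotarev's theorem.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & 11F70; 11R58, 22E50 \\
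\textbf{Keywords} & contragredient, Chevalley involution, monodromy group, function field
\end{tabular}}

\tableofcontents

\section{Introduction}

Consider a connected reductive group $G$ over a local field $F$, and the set $\Pi(G)$ of classes of irreducible smooth representations of $G(F)$. The local Langlands conjecture attaches to each $\pi \in \Pi(G)$ a parameter with values in $\Lgrp{G}$. Adams--Vogan \cite{AV} and Prasad \cite{Pra} predicted that the parameter of the contragredient $\check{\pi}$ is obtained from that of $\pi$ by applying the Chevalley involution $\Lgrp{\theta}$. For Archimedean fields, and for several families of representations of $p$-adic groups, see \cite{AV, Kal}.

From now on $F$ has characteristic $p > 0$. Genestier and Lafforgue \cite{GL} attach to every $\pi \in \Pi(G)$ a semisimple $\ell$-adic parameter $\phi_\pi$, and for these parameters the prediction is the main theorem of Li \cite{Li}.

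\begin{thm}[Theorem \ref{thm:local}]\label{thm:A}
Let $G$ be any connected reductive group over a local field $F$ of characteristic $p > 0$, and let $\ell \neq p$. For every irreducible smooth $\overline{\Q_\ell}$-representation $\pi$ of $G(F)$, the parameters $\phi_{\check{\pi}}$ and $\Lgrp{\theta} \circ \phi_\pi$ are $\hat{G}$-conjugate.
\end{thm}

We know of two earlier proofs.
\begin{itemize}
\item Li computes the transposes of V.~Lafforgue's excursion operators. This requires the effect of Verdier duality on the geometric Satake equivalence, the resulting pairing on the cohomology of stacks of chtoucas, and the compatibility of that pairing with the creation, annihilation and partial Frobenius operators \cite[\S\S 4--5]{Li}.
\item Fargues and Scholze prove the analogue for their own parameters, using Bernstein--Zelevinsky duality for sheaves on the stack of bundles on the Fargues--Fontaine curve \cite[Proposition IX.5.3]{FS}. Li-Huerta identifies those parameters with the $\phi_\pi$, through a uniformization of stacks of chtoucas \cite[Theorem C]{LH}.
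\end{itemize}
Both proofs work inside a geometric construction of the parameters. The proof given here uses only three properties stated in \cite{GL}: compatibility with parabolic induction, with unramified twists, and with the global parameterization. Beyond standard facts on reductive groups and their representations, it needs two theorems on curves from the first section of Deligne's Weil II, and the existence of global inner forms with prescribed localizations.

The starting point is a naive argument. Realize $\pi$ as a component of a cuspidal representation $\rpi$, and let $\sigma, \sigma'$ be global parameters of $\rpi$ and of its contragredient. The theorem is easy for unramified representations. By Chebotarev's theorem, $\sigma$ and $\Lgrp{\theta} \circ \sigma'$ are therefore conjugate element by element, up to unipotent parts. For general $\hat{G}$ this does not make them conjugate \cite{Lar}. However, we are free to choose $\rpi$, and two open conditions at auxiliary places remove the difficulty.

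\begin{thm}[Theorem \ref{thm:global}]\label{thm:B}
Suppose that the cuspidal support of $\rpi$ is close to that of the Steinberg representation at one place, and close to a generic unitary unramified character at another, in the sense of conditions \textup{(A)} and \textup{(B)} of \S\ref{sec:global}. Then the Zariski closure of the image of $\sigma$ contains $\Gder$, and $\sigma'$ is $\hat{G}$-conjugate to $\Lgrp{\theta} \circ \sigma$.
\end{thm}

By Deligne's theorems, the first place puts a regular nilpotent element into the Lie algebra of the monodromy group. The second place makes this Lie algebra stable under a maximal torus, so it must contain every root space. Since both conditions are open, a norm computation with Poincar\'e series shows that they can be met.

Several of the ideas have been used before.
\begin{itemize}
\item The reduction to supercuspidal representations, and the plan of deducing the local statement from a global one, follow \cite[\S 3.4]{Li}.
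\item B\"ockle, Harris, Khare and Thorne \cite[\S 6]{BHKT} observed that, for split semisimple groups, a parameter with Zariski dense image is determined by its Frobenius classes. Together with Feng \cite{BFHKT}, they produced globalizations with dense image for such groups, in order to study base change; they rely on the Kloosterman sheaves of Heinloth--Ng\^o--Yun. This is the earlier work closest to our method.
\item Deligne's purity theorem is used to find the monodromy operator of a Genestier--Lafforgue parameter in \cite{GHS}. Over number fields, Steinberg components are a familiar source of regular unipotent elements; see for example \cite{KS}.
\item Globalization by Poincar\'e series is taken from \cite[Appendice 1]{He}, and its use for approximating tempered representations is in the spirit of \cite{BLS}.
\end{itemize}
Our contribution is the criterion in Theorem \ref{thm:B}, which holds for all reductive groups including non-split ones, and its application to contragredients.

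\begin{rem}
Theorem \ref{thm:A} is proved here in the full generality of \cite{Li}. On the way to it, Li proves the global relation between $\sigma$ and $\sigma'$ without any auxiliary condition \cite[Theorem 3.3.2]{Li}. We neither use nor recover that stronger global result.
\end{rem}

\subsection*{Organization of this article}
Section \ref{sec:review} recalls the results that we use. In \S\ref{sec:statement} we state the local and global theorems, and deduce the first from the second. The global theorem is proved in \S\ref{sec:image}.

\subsection*{Conventions}
Fix $\ell \neq p$ and an isomorphism of fields $\overline{\Q_\ell} \simeq \CC$. Continuity of parameters refers to the $\ell$-adic topology. Absolute values, complex conjugation and open subsets of complex varieties refer to $\CC$. Normalized induction and the parameterization depend on a square root $q^{1/2}$ of the cardinality of the residue field, or of the constant field in the global case. Either choice is allowed; note that it is a real number.

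The dual group $\hat{G}$ has a pinning with Borel pair $(\hat{B}, \hat{T})$, defined over $\Q$. The letter $\alpha$ always denotes a root of $\hat{T}$ in $\hat{G}$. We put $\Lgrp{G} = \hat{G} \rtimes \Gamma$, where $\Gamma$ is the Galois group of the splitting field of the quasisplit inner form of $G$. Enlarging that field is harmless, so we use the same $\Gamma$ for Levi subgroups. The sign $\sim$ means $\hat{G}$-conjugacy, and Gothic letters denote Lie algebras.

For a local field $F$, let $d: \Weil{F} \to \Z$ be the reciprocity map followed by the valuation. We take $d = 1$ on geometric Frobenius elements; the opposite normalization would serve equally well.

\section{Review of representations and parameters}\label{sec:review}

\subsection{Representations}\label{sec:rep}
Let $G$ be connected reductive over a local field $F$ of characteristic $p$, with residue field $\F_q$. The $F$-rational characters $\lambda$ of $G$ are the cocharacters of the torus $\hat{A}_G := (Z_{\hat{G}}^\Gamma)^\circ$. For $s = \prod_i \lambda_i(a_i) \in \hat{A}_G$, with $a_i \in \CC^\times$, put
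\[ \chi_s(g) := \prod_i a_i^{\operatorname{val} \lambda_i(g)}, \qquad g \in G(F). \]
The map $s \mapsto \chi_s$ is an isogeny onto the torus of unramified characters of $G(F)$.

Normalized parabolic induction is denoted by $I^G_P$; it commutes with taking contragredients. If $G$ is quasisplit with Borel pair $(B,T)$, we write
\[ I(s) := I^G_B(\chi_s), \qquad s \in \hat{A}_T = (\hat{T}^\Gamma)^\circ, \]
and say that $\pi \in \Pi(G)$ \emph{occurs in} $I(s)$ if it is a subquotient. Every unramified representation of an unramified group occurs in some $I(s)$.

The cuspidal supports of the elements of $\Pi(G)$ form the Bernstein variety, a disjoint union of complex affine varieties. A regular function $z$ on it acts on every smooth representation of $G(F)$ and commutes with all intertwining maps. On an irreducible $\pi$ it acts by its value $z(\pi)$ at the cuspidal support of $\pi$; see \cite{Be}. For quasisplit $G$, the map $s \mapsto (T, \chi_s)$ from $\hat{A}_T$ to the Bernstein variety is open, since it is an isogeny followed by a finite quotient map onto one component.

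A unitary representation is \emph{tempered} if it is weakly contained in the regular representation. In particular, a compactly supported smooth function which acts as a positive operator in the regular representation also does so in every tempered one. We need two standard examples, with $G$ quasisplit.
\begin{itemize}
\item The constituents of $I(t)$ are tempered when $t$ lies in the maximal compact subgroup of $\hat{A}_T$.
\item The Steinberg representation is tempered. It occurs in $I(s_0)$ for $s_0 := (2\rho)(q^{1/2})$, where $2\rho$ is the sum of the positive coroots of $\hat{G}$. We have $\alpha(s_0) = q^{\operatorname{ht}(\alpha)} \geq q$ for all $\alpha > 0$.
\end{itemize}

\subsection{Cusp forms}\label{sec:cusp}
Let $K$ be a global field of characteristic $p$, with ring of ad\`eles $\A$. Write $q_x$ for the cardinality of the residue field at a place $x$. Let $\rG$ be a connected reductive $K$-group with maximal split central torus $A_{\rG}$, and let $\Xi$ be a cocompact lattice in $A_{\rG}(K) \backslash A_{\rG}(\A)$.

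The space of smooth, compactly supported, cuspidal functions on $\rG(K) \backslash \rG(\A) / \Xi$ is an orthogonal direct sum of irreducible representations of $\rG(\A)$, for the $L^2$ inner product. By a \emph{cuspidal representation} we mean an irreducible subrepresentation $\rpi = \bigotimes_x \rpi_x$ of this space. The complex conjugates of the functions in $\rpi$ form another cuspidal representation $\rpi'$. By unitarity, $\rpi'_x$ is both the complex conjugate and the contragredient of $\rpi_x$.

\subsection{\texorpdfstring{$L$}{L}-parameters}\label{sec:parameters}
A \emph{parameter} is a continuous homomorphism from $\Weil{F}$ or $\Gal(\overline{K}|K)$ to $\Lgrp{G}(\overline{\Q_\ell})$, compatible with the projections to $\Gamma$ and defined over a finite extension of $\Q_\ell$. A global parameter is also required to be unramified almost everywhere. A parameter is \emph{semisimple} if the Zariski closure of its image is a reductive group, possibly disconnected.

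The semisimplification $\phi^{\mathrm{ss}}$ of $\phi$ is its projection to a Levi factor of a minimal parabolic subgroup of $\Lgrp{G}$ containing its image. It is well defined up to $\sim$. This operation commutes with automorphisms of $\Lgrp{G}$ over $\Gamma$. It also commutes with multiplication by $Z_{\hat{G}}$-valued cocycles, because all Levi subgroups contain $Z_{\hat{G}}$. Since $\phi^{\mathrm{ss}}$ is a limit of conjugates of $\phi$, we have $f \circ \phi^{\mathrm{ss}} = f \circ \phi$ for every regular function $f$ on $\Lgrp{G}$ invariant under $\hat{G}$-conjugation.

The next statement contains all that we use about the parameterization.

\begin{theorem}[V.~Lafforgue, Genestier--Lafforgue]
The semisimple parameters $\phi_\pi$ have the following properties.
\begin{enumerate}
\item[\textup{(P1)}] Let $P$ be a parabolic subgroup with Levi quotient $M$, and let $\tau \in \Pi(M)$. If $\pi$ is an irreducible subquotient of $I^G_P(\tau)$, then $\phi_\pi$ is conjugate to the composite of $\phi_\tau$ with $\Lgrp{M} \hookrightarrow \Lgrp{G}$.
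\item[\textup{(P2)}] For $s \in \hat{A}_G$, the parameter of $\pi \otimes \chi_s$ is $w \mapsto s^{d(w)} \phi_\pi(w)$. The trivial character of a torus has parameter $w \mapsto 1 \rtimes w$.
\item[\textup{(P3)}] For every cuspidal representation $\rpi$ there is a semisimple global parameter $\sigma$ such that
\[ \sigma_x^{\mathrm{ss}} \sim \phi_{\rpi_x}, \qquad \sigma_x := \sigma|_{\Weil{K_x}}, \]
for every place $x$ and every $K$-embedding $\overline{K} \hookrightarrow \overline{K_x}$.
\end{enumerate}
\end{theorem}

See \cite[Th\'eor\`emes 0.1 et 8.1]{GL}. Property (P2) is the ``trivial functoriality'' stated there, applied to $G \to G \times \Gm$ as in \cite[Remarque 0.2]{GL}, and to the trivial homomorphism from a torus. In (P3), one takes any $\sigma$ such that $\rpi$ contributes to the summand indexed by $\sigma$ in \cite[Th\'eor\`eme 12.3]{Laf}. We call any $\sigma$ as in (P3) \emph{a parameter of $\rpi$}.

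From (P1) and (P2) we get
\begin{equation}\label{eqn:principal}
\pi \text{ occurs in } I(s) \implies \phi_\pi \sim \phi_s, \qquad \text{where } \phi_s(w) := s^{d(w)} \rtimes w.
\end{equation}

\subsection{Weights}\label{sec:weights}
Let $V$ be a finite-dimensional $\ell$-adic representation of $\Gal(\overline{K}|K)$, unramified almost everywhere. Call it \emph{real} if the characteristic polynomials of almost all Frobenius elements have real coefficients. The \emph{weights} of $V$ at a place $x$ are the numbers $2 \log_{q_x} |a|$, where $a$ runs over the eigenvalues of a geometric Frobenius element at $x$, counted with multiplicity.

By Grothendieck's monodromy theorem, an open subgroup of the inertia group at $x$ acts on $V$ by $w \mapsto \exp(t_\ell(w) N)$, where $t_\ell$ is the $\ell$-adic tame character and $N$ is nilpotent. Let $\gr_i V$ be the graded pieces of the monodromy filtration of $N$. A Jordan block of size $m+1$ contributes one dimension to each of $\gr_{-m} V, \gr_{-m+2} V, \ldots, \gr_m V$. Hence
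\begin{equation}\label{eqn:graded}
\dim \gr_i V = \dim \gr_{-i} V, \qquad \dim \ker N = \dim \gr_0 V + \dim \gr_1 V.
\end{equation}

\begin{theorem}[{Deligne \cite[Th\'eor\`emes 1.5.1 et 1.8.4]{De}}]\label{thm:Deligne}
Let $V$ be an irreducible constituent of a real representation. There is a real number $\beta$ such that, at every place and for every $i$, all weights of $\gr_i V$ equal $\beta + i$.
\end{theorem}

By \eqref{eqn:graded}, $\beta$ is the average of the weights of $V$ at any one place.

\section{The statements and the local--global argument}\label{sec:statement}

\subsection{Chevalley involutions}\label{sec:Chevalley}
Let $w_0$ be the longest element of the Weyl group of $\hat{G}$. The Chevalley involution $\theta = \theta_G$ is the pinned automorphism of $\hat{G}$ with $\theta(t) = w_0(t)^{-1}$ for $t \in \hat{T}$. It commutes with $\Gamma$, so it extends to the involution $\Lgrp{\theta} := \theta \rtimes \mathrm{id}$ of $\Lgrp{G}$. Part (ii) of the next lemma is due to Prasad \cite[\S 5, Lemma 4]{Pra}; we include a proof.

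\begin{lemma}\label{lem:Levi}
Let $\hat{M}$ be a $\Gamma$-stable standard Levi subgroup of $\hat{G}$, possibly $\hat{G}$ itself.
\begin{enumerate}
\item[\textup{(i)}] The map $\hat{T}^\Gamma \to (\hat{T}/Z_{\hat{M}})^\Gamma$ is surjective.
\item[\textup{(ii)}] The restriction of $\Lgrp{\theta}_G$ to $\Lgrp{M}$ is $\hat{G}$-conjugate to $\Lgrp{\theta}_M$.
\end{enumerate}
\end{lemma}
\begin{proof}
The simple roots of $\hat{M}$ identify $\hat{T}/Z_{\hat{M}}$ with a product of copies of $\Gm$ permuted by $\Gamma$. So the target in (i) is connected. The map is surjective on Lie algebras, and (i) follows.

Let $n_G$ and $n_M$ be the Tits lifts of the longest elements of the two Weyl groups; they are fixed by $\Gamma$. Both $\Ad(n_G) \theta_G$ and $\Ad(n_M) \theta_M$ commute with $\Gamma$ and act on $\hat{T}$ by inversion. In particular the first one preserves $\hat{M}$. On $\hat{M}$ they differ by a $\Gamma$-equivariant automorphism which is trivial on $\hat{T}$, that is, by an element of $(\hat{T}/Z_{\hat{M}})^\Gamma$. Lift this element to $t \in \hat{T}^\Gamma$. Then $\Lgrp{\theta}_G = \Ad(n_G^{-1} t n_M) \circ \Lgrp{\theta}_M$ on $\Lgrp{M}$.
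\end{proof}

\subsection{The local statement}
Let $G$ and $F$ be as in \S\ref{sec:rep}. For a semisimple parameter $\phi$, put $\Pi_\phi := \{ \pi \in \Pi(G) : \phi_\pi \sim \phi \}$.

\begin{theorem}\label{thm:local}
Every $\pi \in \Pi(G)$ satisfies
\begin{equation}\label{eqn:C}
\phi_{\check{\pi}} \sim \Lgrp{\theta} \circ \phi_\pi. \tag{C}
\end{equation}
Consequently $\{ \check{\pi} : \pi \in \Pi_\phi \} = \Pi_{\Lgrp{\theta} \circ \phi}$ for every semisimple parameter $\phi$.
\end{theorem}

The second assertion follows from the first because $\pi \mapsto \check{\pi}$ and $\Lgrp{\theta}$ are involutions. The first is proved in \S\ref{sec:local-global}. We begin with its formal cases.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] If $\tau \in \Pi(M)$ satisfies \eqref{eqn:C}, then so does every irreducible subquotient of $I^G_P(\tau)$.
\item[\textup{(ii)}] If $\pi$ satisfies \eqref{eqn:C}, then so does every unramified twist of $\pi$.
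\item[\textup{(iii)}] If $G$ is quasisplit and $\pi$ occurs in some $I(s)$, then $\pi$ satisfies \eqref{eqn:C}.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\pi$ is a subquotient of $I^G_P(\tau)$, then $\check{\pi}$ is a subquotient of $I^G_P(\check{\tau})$. So (i) follows from (P1) and Lemma \ref{lem:Levi}(ii). Part (ii) follows from (P2), since $\chi_s^{-1} = \chi_{s^{-1}}$ and $\theta$ inverts $Z_{\hat{G}}$. The trivial character of $T(F)$ satisfies \eqref{eqn:C} by (P2), so (ii) and (i) give (iii).
\end{proof}

\subsection{The global statement}\label{sec:global}
Let $K$, $\rG$ and $\Xi$ be as in \S\ref{sec:cusp}, and write the $L$-group of $\rG$ as $\hat{G} \rtimes \Gamma$ with $\Gamma = \Gal(\tilde{K}|K)$. Consider the following conditions on a cuspidal representation $\rpi$ at two places $u$ and $u'$.
\begin{enumerate}
\item[(A)] The group $\rG$ is quasisplit at $u$, the decomposition group at $u$ is all of $\Gamma$, and $\rpi_u$ occurs in $I(s)$ for some $s \in (\hat{T}^\Gamma)^\circ$ such that
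\[ |\alpha(s)| > q_u^{3/4} \quad \text{for every positive root } \alpha. \]
\item[(B)] The group $\rG$ is split at $u'$, and $\rpi_{u'}$ occurs in $I(t)$ for some $t \in \hat{T}$ such that the numbers $\alpha(t)$ are pairwise distinct and
\[ |\alpha(t)| < q_{u'}^{1/4} \quad \text{for every root } \alpha. \]
\end{enumerate}
In (B) the decomposition group at $u'$ is trivial. Also $\alpha(t) \neq 1$ for every root, because $\alpha(t) \neq \alpha(t)^{-1}$.

\begin{theorem}\label{thm:global}
Suppose that $\rpi$ satisfies \textup{(A)} and \textup{(B)}. Let $\sigma$ be a parameter of $\rpi$, and let $\sigma'$ be a parameter of its complex conjugate $\rpi'$. Then
\begin{enumerate}
\item[\textup{(i)}] the Zariski closure of the image of $\sigma$ contains $\Gder$;
\item[\textup{(ii)}] $\sigma' \sim \Lgrp{\theta} \circ \sigma$.
\end{enumerate}
\end{theorem}

The proof is given in \S\ref{sec:image}.

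\subsection{Local--global argument}\label{sec:local-global}
Return to a group $G$ over $F = \F_q(\!(\varpi)\!)$, with $\Gamma = \Gal(\tilde{F}|F)$. To globalize it we use the following theorem. If $H$ is a connected adjoint semisimple group over a global field $K$, and $S$ is a finite set of places, then
\begin{equation}\label{eqn:BH}
\mathrm{H}^1(K, H) \longrightarrow \prod_{x \in S} \mathrm{H}^1(K_x, H) \quad \text{is surjective.}
\end{equation}
This is \cite[Theorem 1.7]{BH} for number fields and \cite[Theorem 3.8.1]{TT} for function fields; it can also be read off from the description of $\mathrm{H}^1(K,H)$ in \cite{BK}. It is not needed when $G$ is quasisplit. The next lemma is a variant of \cite[Lemma 3.2]{GLo}.

\begin{lemma}\label{lem:group}
There are a global field $K$ with constant field $\F_q$, a connected reductive $K$-group $\rG$ with $L$-group $\hat{G} \rtimes \Gamma$, and distinct places $v, u, u'$ such that
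\begin{itemize}
\item $K_v \simeq F$ and $\rG_{K_v} \simeq G$;
\item $\rG$ is quasisplit at $u$ and split at $u'$;
\item the decomposition groups at $v$ and at $u$ are both equal to $\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
By Krasner's lemma, $\tilde{F} = EF$ for some finite Galois extension $E$ of $\F_q(\varpi)$. Put $K_0 := E \cap F$. Then $F$ is a completion of $K_0$, and $\Gal(E|K_0) = \Gamma$. Choose a separable quadratic extension $K|K_0$ in which the place defined by $F$ splits, say into $v$ and $u$. The algebra $\tilde{K} := E \otimes_{K_0} K$ becomes $\tilde{F}$ over both $K_v$ and $K_u$. So it is a field, Galois over $K$ with group $\Gamma$, and both decomposition groups equal $\Gamma$. Let $u'$ be a further place which splits completely in $\tilde{K}$.

Let $G^*$ be the quasisplit $K$-group defined by the based root datum of $G$ with its action of $\Gal(\tilde{K}|K)$. Then $G$ is an inner twist of $G^*_{K_v}$. By \eqref{eqn:BH} for the adjoint group of $G^*$, there is a global inner twist $\rG$ of $G^*$ which gives $G$ at $v$ and is trivial at $u$ and $u'$.
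\end{proof}

Fix such data. Let $A_G$ be the maximal split central torus of $G$, and put
\[ \Xi := \{ \mu(\varpi) : \mu \in X_*(A_G) \} \subset A_G(F). \]
Since the decomposition group at $v$ is $\Gamma$, the torus $A_G$ is the base change of $A_{\rG}$. Hence $\Xi$, placed at $v$, is a cocompact lattice in $A_{\rG}(K) \backslash A_{\rG}(\A)$. Moreover $\rG(K)$ embeds as a discrete subgroup of $\rG(\A)/\Xi$. Indeed, it lies in the open subgroup of $\rG(\A)$ on which all rational characters have norm $1$, and that subgroup meets $\Xi$ trivially.

\begin{proposition}\label{prop:Poincare}
Let $\pi \in \Pi(G)$ be supercuspidal and trivial on $\Xi$. Let $S$ be a finite set of places with $v \notin S$. For each $x \in S$, let $\pi_x$ be an irreducible tempered representation of $\rG(K_x)$, and let $\mathcal{U}_x$ be a neighborhood of its cuspidal support. Then there is a cuspidal representation $\rpi$ such that $\rpi_v \simeq \pi$ and, for every $x \in S$, the cuspidal support of $\rpi_x$ lies in $\mathcal{U}_x$.
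\end{proposition}
\begin{proof}
Put $G_S := \prod_{x \in S} \rG(K_x)$ and $\pi_S := \bigotimes_{x \in S} \pi_x$. Groups act on functions by right translation.

\textit{Step 1: a test function on $G_S$.} For each $x \in S$, embed the component of the Bernstein variety containing $\pi_x$ in some $\CC^n$ with $n \geq 1$, sending $\pi_x$ to $0$. Rescale so that its intersection with the open unit ball lies in $\mathcal{U}_x$. Extend the coordinate functions by the constant $1$ to the other components. Let $z_1, \ldots, z_m$ be all the functions so obtained as $x$ varies. They annihilate $\pi_S$. It suffices to find $\rpi$ with $\rpi_v \simeq \pi$ and $\sum_i |z_i(\rpi)|^2 < 1$.

Let $e \in C_c^\infty(G_S)$ be the idempotent of a compact open subgroup, so small that $\pi_S(e) \neq 0$. Consider the element
\[ h := \sum_i (z_i e)^* (z_i e) - e \]
of the convolution algebra $C_c^\infty(G_S)$. The operator $\pi_S(h) = -\pi_S(e)$ is not positive. As $\pi_S$ is tempered, $h$ is not positive on $L^2(G_S)$ either. So $\langle h \varphi, \varphi \rangle < 0$ for some $\varphi \in C_c^\infty(G_S)$. For $f := e \varphi$, this says that
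\begin{equation}\label{eqn:norm}
\sum_i \| z_i f \|^2 < \| f \|^2.
\end{equation}

\textit{Step 2: Poincar\'e series.} Let $f_v$ be a nonzero matrix coefficient of $\pi$. It is a compactly supported function on $G(F)/\Xi$. Let $J$ be a compact open subgroup of the ad\`elic points of $\rG$ away from $S \cup \{v\}$. For $\varphi \in C_c^\infty(G_S)$ put
\[ P(\varphi)(g) := \sum_{\gamma \in \rG(K)} (f_v \otimes \varphi \otimes \mathbf{1}_J)(\gamma g). \]
This is a smooth compactly supported function on $\rG(K) \backslash \rG(\A)/\Xi$, and the map $P$ is $G_S$-equivariant. Each $P(\varphi)$ is cuspidal. Indeed, its constant term along the unipotent radical $U$ of a proper parabolic subgroup unfolds into integrals over $U(\A)$, and each of these has a factor $\int_{U(F)} f_v(anb) \, \mathrm{d}n = 0$ with $a, b \in G(F)$.

Choose a compact set $C \subset (G(F)/\Xi) \times G_S$ containing the supports of $f_v \otimes f$ and of all the $f_v \otimes z_i f$. The set $\rG(K) \cap (CC^{-1} \times J)$ is finite, so we can shrink $J$ until it equals $\{1\}$. Then $C \times J$ injects into $\rG(K) \backslash \rG(\A)/\Xi$. Therefore
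\[ \| P(\varphi) \|^2 = \operatorname{vol}(J) \, \| f_v \|^2 \, \| \varphi \|^2 \qquad \text{for } \varphi = f, z_1 f, \ldots, z_m f. \]
Since $P(z_i f) = z_i P(f)$, the inequality \eqref{eqn:norm} holds with $P(f)$ in place of $f$.

\textit{Step 3: a cuspidal component.} Write $P(f)$ as a finite sum of nonzero vectors $P_{\rpi}$, using an orthogonal decomposition of the space of cusp forms into irreducibles. Then
\[ \sum_{\rpi} \Bigl( \sum_i |z_i(\rpi)|^2 - 1 \Bigr) \| P_{\rpi} \|^2 < 0, \]
so one of these $\rpi$ has $\sum_i |z_i(\rpi)|^2 < 1$. Under $G(F)$ the function $f_v$ generates a copy of $\pi$, and hence so does its nonzero image $P_{\rpi}$. Thus $\rpi_v \simeq \pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} from Theorem \ref{thm:global}]
By Lemma \ref{lem:formal}(i) we may assume that $\pi$ is supercuspidal. The lattice $\Xi$ injects into the quotient of $G(F)$ by the common kernel of the unramified characters. As $\CC^\times$ is divisible, every character of $\Xi$ extends to an unramified character of $G(F)$. By Lemma \ref{lem:formal}(ii) we may therefore assume that $\pi$ is trivial on $\Xi$.

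The conditions on $s$ in (A) and on $t$ in (B) are open, so they define open subsets $\mathcal{U}_u$ and $\mathcal{U}_{u'}$ of the Bernstein varieties at $u$ and $u'$. Each contains the cuspidal support of a tempered representation. At $u$, take the Steinberg representation. At $u'$, take a constituent of $I(t)$, with $t$ in the maximal compact subgroup of $\hat{T}$ and the $\alpha(t)$ pairwise distinct. Such a $t$ exists because that subgroup is Zariski dense in $\hat{T}$.

Proposition \ref{prop:Poincare} with $S = \{u, u'\}$ now gives a cuspidal $\rpi$ with $\rpi_v \simeq \pi$ which satisfies (A) and (B). Its complex conjugate has $\rpi'_v \simeq \check{\pi}$. By (P3) and Theorem \ref{thm:global}(ii),
\[ \phi_{\check{\pi}} \sim (\sigma'_v)^{\mathrm{ss}} \sim (\Lgrp{\theta} \circ \sigma_v)^{\mathrm{ss}} \sim \Lgrp{\theta} \circ \phi_\pi. \qedhere \]
\end{proof}

\section{The image of the global parameter}\label{sec:image}
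We keep the notation and hypotheses of Theorem \ref{thm:global}. By (P3) and \eqref{eqn:principal},
\[ \sigma_u^{\mathrm{ss}} \sim \phi_s, \qquad \sigma_{u'}^{\mathrm{ss}} \sim \phi_t. \]

\subsection{Large monodromy}

\begin{proof}[Proof of Theorem \ref{thm:global}\textup{(i)}]
Let $H$ be the Zariski closure of the image of $\sigma$. It is reductive, so $\hat{\mathfrak{g}}$ is a direct sum of irreducible representations $V$ under $\Ad \circ \sigma$.

\textit{Step 1: the weight of each $V$ is small.} For almost all places $x$, the representation $\rpi_x$ occurs in some $I(s_x)$, and then $\rpi'_x$ occurs in $I(\overline{s_x})$. By \eqref{eqn:principal}, the characteristic polynomials of Frobenius at $x$ in $\Ad \circ \sigma$ and in $\Ad \circ \sigma'$ are complex conjugate. The direct sum of these two representations is therefore real, and Theorem \ref{thm:Deligne} attaches a number $\beta_V$ to each $V$.

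The eigenvalues of Frobenius at $u'$ on $\hat{\mathfrak{g}}$ are $1$ and the $\alpha(t)$. By (B), all weights at $u'$ lie strictly between $-1/2$ and $1/2$. Since $\beta_V$ is an average of such weights, $|\beta_V| < 1/2$.

\textit{Step 2: $\mathfrak{h}$ contains a regular nilpotent element.} On an open subgroup of the inertia group at $u$ we have $\sigma(w) = \exp(t_\ell(w) N)$, for a nilpotent element $N \in \mathfrak{h}$. The eigenvalues of Frobenius at $u$ on $\hat{\mathfrak{g}}$ are those of $\Ad(s \rtimes \gamma)$ for some $\gamma \in \Gamma$. As $\gamma$ has finite order and commutes with $s$, they have the same absolute values as the eigenvalues of $\Ad(s)$. By (A), exactly $\dim \hat{T}$ of the weights of $\hat{\mathfrak{g}}$ at $u$ lie in the interval $[-3/2, 3/2]$.

On the other hand, the weights of $\gr_0 V$ and $\gr_1 V$ at $u$ are $\beta_V$ and $\beta_V + 1$, and both lie in this interval. By \eqref{eqn:graded},
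\[ \dim \ker(\ad N) = \sum_V \left( \dim \gr_0 V + \dim \gr_1 V \right) \leq \dim \hat{T}. \]
Thus $N$ is regular.

\textit{Step 3: $\mathfrak{h}$ contains every root space.} The image of a Frobenius element at $u'$ lies in $H \cap \hat{G}$. Its semisimple part also lies in $H$, and is conjugate to $t$. After conjugating $\sigma$ we may assume that $t \in H$. By (B), the eigenspaces of $\Ad(t)$ are $\hat{\mathfrak{t}}$ and the individual root spaces. Hence
\[ \mathfrak{h} = (\mathfrak{h} \cap \hat{\mathfrak{t}}) \oplus \bigoplus_{\alpha \in R} \hat{\mathfrak{g}}_\alpha \]
for some set $R$ of roots. So $\hat{T}$ normalizes $H^\circ$, and $L := H^\circ \hat{T}$ is a connected reductive group with root system $R$. In particular $R = -R$.

Some $L$-conjugate of $N$ lies in $\bigoplus_{\alpha \in R,\, \alpha > 0} \hat{\mathfrak{g}}_\alpha$, the Lie algebra of a maximal unipotent subgroup of $L$. A regular nilpotent element of $\hat{\mathfrak{g}}$ lying in $\hat{\mathfrak{b}}$ has a nonzero component along every simple root \cite[Theorem 5.3]{Ko}. So $R$ contains all simple roots and their negatives. The corresponding root spaces generate the Lie algebra of $\Gder$, whence $H \supset \Gder$.
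\end{proof}

\subsection{Element-wise conjugacy}
The next lemma is a version for reductive groups of the observation in \cite[\S 6]{BHKT}.

\begin{lemma}\label{lem:rigid}
Let $\sigma_1, \sigma_2$ be homomorphisms from a group $\Delta$ to $\hat{G}$, whose images have reductive Zariski closures $H_1, H_2$. Suppose that $H_1 \supset \Gder$, and that $f \circ \sigma_1 = f \circ \sigma_2$ for every regular class function $f$ on $\hat{G}$. Then $\sigma_1 \sim \sigma_2$.
\end{lemma}
\begin{proof}
Let $D \subset H_1 \times H_2$ be the Zariski closure of the image of $(\sigma_1, \sigma_2)$. It surjects onto both factors. For $(g_1, g_2) \in D$ we have $f(g_1) = f(g_2)$ for all $f$, so $g_1$ and $g_2$ have conjugate semisimple parts. The kernel of $D \to H_1$ is thus a normal unipotent subgroup of $H_2$, hence trivial. The same holds with the factors exchanged. So $D$ is the graph of an isomorphism of algebraic groups $\psi: H_1 \to H_2$, and $\sigma_2 = \psi \circ \sigma_1$.

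Since $\Gder$ is perfect, $\psi$ restricts to an automorphism of it. Every irreducible representation of $\Gder$ extends to $\hat{G}$, so $\psi$ preserves its character. The automorphism therefore acts trivially on the dominant weights, which means that it is inner. After conjugating $\sigma_2$ we may assume that $\psi$ is the identity on $\Gder$.

If $z \in H_1 \cap Z_{\hat{G}}$, then $\psi(z)$ is semisimple and conjugate to $z$, hence equal to $z$. As $H_1 = (H_1 \cap Z_{\hat{G}}) \, \Gder$, we conclude that $\psi$ is the identity.
\end{proof}

\subsection{Comparison of the two parameters}

\begin{proof}[Proof of Theorem \ref{thm:global}\textup{(ii)}]
Put $\sigma^\dagger := \Lgrp{\theta} \circ \sigma'$. We must show that $\sigma^\dagger \sim \sigma$. By (P3) and Lemma \ref{lem:formal}(iii),
\begin{equation}\label{eqn:known}
(\sigma^\dagger_x)^{\mathrm{ss}} \sim \sigma_x^{\mathrm{ss}} \qquad \text{for } x = u \text{ and for almost all } x.
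\end{equation}

\textit{Step 1: restriction to $\tilde{K}$.} Let $\Delta := \Gal(\overline{K}|\tilde{K})$, and let $f$ be a regular class function on $\hat{G}$. By \eqref{eqn:known}, the continuous functions $f \circ \sigma$ and $f \circ \sigma^\dagger$ on $\Delta$ agree on the Frobenius elements at almost all places of $\tilde{K}$. By Chebotarev's theorem they agree on $\Delta$. Restricting a parameter to $\Delta$ does not change the identity component of the Zariski closure of its image. So part (i) and Lemma \ref{lem:rigid} apply, and after conjugating $\sigma^\dagger$ we may assume that $\sigma^\dagger = \sigma$ on $\Delta$. When $\Gamma$ is trivial, this finishes the proof.

\textit{Step 2: a central cocycle.} For $\gamma \in \Gal(\overline{K}|K)$ put $c(\gamma) := \sigma^\dagger(\gamma) \sigma(\gamma)^{-1} \in \hat{G}$. The two parameters agree on the normal subgroup $\Delta$. Hence $c(\gamma)$ depends only on the image of $\gamma$ in $\Gamma$, and it commutes with $\sigma(\Delta)$. By part (i) it then commutes with $\Gder$. So $c$ is a cocycle $\Gamma \to Z_{\hat{G}}$, and $\sigma^\dagger = c \cdot \sigma$.

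\textit{Step 3: the cocycle is a coboundary.} At the place $u$, \eqref{eqn:known} says that $c \cdot \phi_s \sim \phi_s$. Choose $g \in \hat{G}$ such that
\begin{equation}\label{eqn:at-u}
g \, \phi_s(w) \, g^{-1} = c(w) \, \phi_s(w), \qquad w \in \Weil{K_u}.
\end{equation}
Take for $w$ the $n$-th power of a Frobenius element, where $n = |\Gamma|$. We find that $g$ commutes with $s^n$. By (A), $\hat{\mathfrak{b}}$ is the sum of the eigenspaces of $\Ad(s^n)$ with eigenvalue of absolute value $\geq 1$, and $\hat{\mathfrak{t}}$ is its fixed space. So $g$ normalizes both $\hat{B}$ and $\hat{T}$, that is, $g \in \hat{T}$.

The group $\Weil{K_u}$ surjects onto $\Gamma$, again by (A). Thus \eqref{eqn:at-u} reads $c(\gamma) = g \, \gamma(g)^{-1}$ for all $\gamma \in \Gamma$. In particular the image of $g$ in $\hat{T}/Z_{\hat{G}}$ is fixed by $\Gamma$. By Lemma \ref{lem:Levi}(i) we can write $g = z g_0$ with $z \in Z_{\hat{G}}$ and $g_0 \in \hat{T}^\Gamma$. Then $c(\gamma) = z \, \gamma(z)^{-1}$, which means that $\sigma^\dagger = z \sigma z^{-1}$.
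\end{proof}

\end{document}
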